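\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ro}{\mathbf R}
\newcommand{\no}{\mathbf N}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cS}{\mathscr S}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\J}{\mathcal J}
\newcommand{\WFgs}{\mathrm{WF}_{\mathrm g}^{\sigma}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wpr}{\mathbin{\#}}
\newcommand{\leqs}{\leqslant}
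\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Anisotropic Gabor singularities and a continuity equation]
{Propagation of anisotropic Gabor singularities by means of a continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cappiello, Rodino and Wahlberg that the
anisotropic Gabor wave front set of a solution to an equation of Schr\"odinger
type moves with the Hamilton flow of the principal symbol. The squared modulus of
the short-time Fourier transform of the solution obeys an exact continuity
equation in phase space. Integrating it against a weight gives one inequality,
which yields both well-posedness and propagation. No symbolic calculus is needed.
The proof covers every real anisotropy parameter $\sigma>0$, all times, and real
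perturbations of any order below that of the principal symbol.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the phase space singularities of solutions to the Cauchy problem
\begin{equation}\label{eq:cauchy}
\left\{
\begin{array}{rl}
\partial_t u(t,x) + i a^w(x,D) u(t,x) & = 0, \quad x \in \rr d, \quad t \in \ro, \\
u(0,\cdot) & = u_0 \in \cS'(\rr d).
\end{array}
\right.
\end{equation}
The Weyl symbol $a$ belongs to the anisotropic Shubin class $G^{1+\sigma,\sigma}$,
where $\sigma>0$, and it has a real principal part
$a_0 \in C^\infty(\rr{2d}\setminus 0)$ such that
\begin{equation}\label{eq:homog}
a_0(\lambda x,\lambda^\sigma \xi) = \lambda^{1+\sigma} a_0(x,\xi),
\quad (x,\xi) \neq 0, \quad \lambda>0.
\end{equation}
Singularities are measured by the anisotropic Gabor wave front set $\WFgs(u)$ of
\cite{RW1}. It consists of the curves $\lambda \mapsto (\lambda x,\lambda^\sigma\xi)$
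near which the short-time Fourier transform $Vu$ fails to decay rapidly.

Write $\cK_t$ for the propagator of \eqref{eq:cauchy} and $\chi_t$ for the Hamilton
flow of $a_0$. Cappiello, Rodino and Wahlberg \cite[Theorem~8.3]{CRW1} proved that
\eqref{eq:cauchy} is uniquely solvable on an interval $[-T,T]$, and that there
\begin{equation}\label{eq:propagation}
\WFgs(\cK_t u_0) = \chi_t \WFgs(u_0).
\end{equation}
They assume that $\sigma$ is rational and that $a \sim \sum_{j \geqs 0} a_j$ with
$a_j \in G^{(1+\sigma)(1-2j),\sigma}$ for $j \geqs 1$. Their proof adapts
H\"ormander's treatment of first order hyperbolic equations
\cite[Section~23.1]{Hormander}, as does the isotropic result in \cite{NR}.
Well-posedness is derived from the Fefferman--Phong inequality and from the
invertibility of localization operators within the calculus. An infinite sequence
of transport equations and an asymptotic summation then produce an operator that
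commutes with $\partial_t + i a^w$ up to a regularizing term. The conclusion is
drawn from the description of $\WFgs$ by characteristic sets.

Our purpose is to prove \eqref{eq:propagation} with none of these tools. We work
with the spectrogram $Q=|Vu|^2$, in terms of which $\WFgs$ is defined. For a
Gaussian window and real $a$, the fundamental theorem of calculus applied to one
Gaussian integral gives
\begin{equation}\label{eq:introcont}
\partial_t Q + \dv J = 0, \qquad
J = (\nabla_\xi a, -\nabla_x a)\, Q + \text{error}.
\end{equation}
If $\sigma \neq 1$ then the Hessian of $a$ is in general unbounded, and so is the
error relative to $Q$. But the error stands under the divergence. When
\eqref{eq:introcont} is integrated against a weight $\omega_t$, it is therefore
multiplied by $\nabla \omega_t$, which is small enough to compensate. Gr\"onwall's
inequality gives
\begin{equation}\label{eq:introenergy}
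\int \omega_t \, |V \cK_t u_0|^2 \, \dd z \lesssim \int \omega_0 \, |V u_0|^2 \, \dd z
\end{equation}
for slowly varying weights that are approximately constant along the flow. Weights
of the same size in all directions give well-posedness. Weights that are large in
a cone moving with the flow give \eqref{eq:propagation}. From the theory of Weyl
operators we use only their continuity on $\cS$ and a few explicit formulas, which
are listed in Section~\ref{sec:prelim}.

The main result, Theorem~\ref{thm:main}, is also more general than
\cite[Theorem~8.3]{CRW1}. It holds for all real $\sigma>0$ and all $t \in \ro$, and
the perturbation of $a_0$ may have a real part of any order less than $1+\sigma$ and
an imaginary part of order zero. In particular it contains the result on
Airy--Schr\"odinger equations in \cite[Theorem~5.1]{CRW1}, which needs a separate
proof in that paper.

The ingredients of the argument have predecessors. In physics $Q$ is called the
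Husimi function, and continuity equations for it appear in \cite{SRV} and, for
general Hamiltonians with the current written as a power series in Planck's
constant, in \cite{VA}. Equations for Husimi functions with remainders in
divergence form are used for semiclassical limits in \cite{CLL}. Time-dependent
weighted $L^2$ estimates of a wave packet transform are used to propagate analytic
singularities in \cite{MNS}, and phase space weights adapted to a flow are central
in \cite{FT}. What we add is the integral form of the current together with its
anisotropic estimate, and the observation that these suffice for the whole theorem.
Among related results we mention the propagation of quasi-homogeneous wave front
sets in \cite{Zhu}, the general Egorov theorem in \cite{Prouff}, and the
developments of \cite{CRW1} to anharmonic oscillators and filters of singularities
in \cite{CRW2,RW2}. All of them rest on pseudodifferential calculus, and none is
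used here.

Section~\ref{sec:prelim} fixes the notation. The continuity equation and the
inequality \eqref{eq:introenergy} are proved in Section~\ref{sec:continuity}.
Section~\ref{sec:flow} constructs the moving weights, and
Section~\ref{sec:solutions} solves the Cauchy problem. The main result is in
Section~\ref{sec:propagation}, and Section~\ref{sec:examples} gives two examples.

\section{Preliminaries}\label{sec:prelim}

Points of the phase space $\rr{2d}$ are written $z=(x,\xi)$, $y$ or $\zeta$, and
$\eabs z = (1+|z|^2)^{1/2}$. The pairing $(u,f)$ of $u \in \cS'$ with $f \in \cS$
extends the $L^2$ product and is conjugate linear in $f$. The symbol $\lesssim$
denotes an inequality up to a constant factor, and $\asymp$ a two-sided one. We set
$\J(x,\xi) = (\xi,-x)$, so that $H_p = \J \nabla p$ is the Hamilton vector field of
$p$. A continuous function $\omega>0$ on $\rr{2d}$ is \emph{moderate} if for some
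$L \geqs 0$
\begin{equation}\label{eq:moderate}
\omega(z+y) \lesssim \omega(z) \eabs y^L, \quad z,y \in \rr{2d}.
\end{equation}
Products and real powers of moderate functions are moderate.

\subsection{The short-time Fourier transform}

Let $\fy(v) = \pi^{-d/4} e^{-|v|^2/2}$ for $v \in \rr d$, and let
$\Pi(z) f(v) = e^{i \la v,\xi\ra} f(v-x)$ and $\fy_z = \Pi(z)\fy$. For
$u \in \cS'(\rr d)$ and moderate $\omega$ put
\begin{equation*}
Vu(z) = (2\pi)^{-d/2} (u,\fy_z), \qquad
\| u \|_\omega^2 = \int_{\rr{2d}} \omega \, |Vu|^2 \, \dd z.
\end{equation*}
We use the following facts from \cite[Sections~11.2 and 11.3]{Grochenig}. The
function $Vu$ is polynomially bounded, $V: \cS(\rr d) \to \cS(\rr{2d})$ is
continuous, and Moyal's identity $(u,f) = \int Vu \, \overline{Vf} \, \dd z$ holds
for $u \in \cS'$ and $f \in \cS$. The norms $\|\cdot\|_\omega$ with
$\omega = \eabs\cdot^N$, $N \in \no$, define the topology of $\cS$, and $\cS$ is
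dense in each of the spaces $\{u \in \cS' : \|u\|_\omega<\infty\}$.

Since $|V\fy_z(y)| = (2\pi)^{-d/2} e^{-|y-z|^2/4}$, Moyal's identity and the
Cauchy--Schwarz inequality give
\begin{equation}\label{eq:pointwise}
|Vu(z)|^2 \leqs \|u\|_\omega^2 \, \|\fy_z\|_{1/\omega}^2
\lesssim \omega(z)^{-1} \|u\|_\omega^2.
\end{equation}

\subsection{Anisotropic symbols and wave front sets}

Throughout the paper
\begin{equation*}
\sigma>0, \qquad \kappa = \min(1,\sigma), \qquad
\Lambda_\lambda (x,\xi) = (\lambda x,\lambda^\sigma \xi) \quad (\lambda>0).
\end{equation*}
A subset of $\rr{2d}\setminus 0$ is \emph{$\sigma$-conic} if it is invariant under
all $\Lambda_\lambda$. A function $g$ on $\rr{2d}\setminus 0$ is \emph{homogeneous}
of degree $m$ if $g \circ \Lambda_\lambda = \lambda^m g$ for all $\lambda>0$. The
equation $|\Lambda_{1/\rho} z| = 1$ defines a function $\rho(z)>0$ which is
homogeneous of degree one, and smooth by the implicit function theorem. Fix
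$\psi \in C^\infty(\rr{2d})$ with $0 \leqs \psi \leqs 1$, $\psi = 0$ for
$|z| \leqs \frac12$ and $\psi=1$ for $|z| \geqs 1$. Then
\begin{equation*}
\theta := 1 + \psi \rho \asymp 1 + |x| + |\xi|^{1/\sigma}
\end{equation*}
is moderate, and each of $\theta$ and $\eabs\cdot$ is bounded by a constant times a
power of the other. The anisotropic Shubin--Sobolev space $M_{\sigma,s}$ is defined
by the norm $\|\cdot\|_{\theta^{2s}}$.

The class $G^{m,\sigma}$ is the Fr\'echet space of all $c \in C^\infty(\rr{2d})$
with
\begin{equation*}
|\partial_x^\alpha \partial_\xi^\beta c| \lesssim \theta^{m-|\alpha|-\sigma|\beta|},
\quad \alpha,\beta \in \no^d.
\end{equation*}
If $g$ is smooth and homogeneous of degree $m$ then
$\partial_x^\alpha \partial_\xi^\beta g$ is homogeneous of degree
$m-|\alpha|-\sigma|\beta|$. Hence $\psi g \in G^{m,\sigma}$, with seminorms
controlled by the derivatives of $g$ on the unit sphere. In particular
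$\theta \in G^{1,\sigma}$. The definition gives at once
\begin{equation}\label{eq:bracket}
|\la H_c, \nabla g \ra| \lesssim \theta^{m+n-1-\sigma},
\quad c \in G^{m,\sigma}, \quad g \in G^{n,\sigma}.
\end{equation}
The truncations
\begin{equation}\label{eq:truncation}
c^{(n)} = (1-\psi \circ \Lambda_{1/n})\, c \in C_c^\infty(\rr{2d}), \quad n \geqs 1,
\end{equation}
of $c \in G^{m,\sigma}$ are bounded in $G^{m,\sigma}$ and tend to $c$ in
$G^{m+1,\sigma}$. Indeed $\theta \lesssim n$ on the support of the cutoff and
$\theta \gtrsim n$ on the support of $c-c^{(n)}$.

\begin{defn}\label{def:WF}
Let $u \in \cS'(\rr d)$. A point $z_0 \neq 0$ lies outside
$\WFgs(u) \subseteq \rr{2d}\setminus 0$ if it belongs to an open $\sigma$-conic set
on which $|Vu| \lesssim \theta^{-N}$ for every $N$.
\end{defn}

This is the definition in \cite{RW1,CRW1}, since
$\theta(\Lambda_\lambda z) \asymp 1+\lambda$ for $z$ in a compact subset of
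$\rr{2d}\setminus 0$. Any nonzero Schwartz window gives the same set
\cite[Proposition~4.2]{RW1}.

\subsection{Weyl operators}

The operator with Weyl symbol $c$ is
\begin{equation*}
c^w f(x) = (2\pi)^{-d} \iint e^{i\la x-v,\xi\ra}
c\Big(\frac{x+v}2,\xi\Big) f(v) \, \dd v \, \dd \xi.
\end{equation*}
The following facts are standard, see \cite[Chapter~2]{Folland} and
\cite[Chapter~4]{Zworski}. The bilinear map $(c,f) \mapsto c^w f$ is continuous
$G^{m,\sigma} \times \cS \to \cS$. (This is integration by parts, and uses only
that all derivatives of $c$ are bounded by a fixed power of $\eabs z$.) The formal
adjoint of $c^w$ is $\overline c^{\,w}$, which defines $c^w$ on $\cS'$, and
$\Pi(z)^* c^w \Pi(z) = c(\cdot+z)^w$. If $c \in \cS(\rr{2d})$ then the kernel of
$c^w$ is a Schwartz function that depends continuously on $c$. For
$c,g \in \cS(\rr{2d})$ the symbol of $c^w g^w$ is
\begin{equation}\label{eq:product}
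c \wpr g(\zeta) = \pi^{-2d} \iint c(\zeta+y) \, g(\zeta+y') \,
e^{2i \la y,\J y'\ra} \, \dd y \, \dd y'.
\end{equation}
Finally, the orthogonal projection on $\fy_z$ has the symbol
$2^d e^{-|\zeta-z|^2}$, which means that
\begin{equation}\label{eq:spectrogram}
|Vf(z)|^2 = (\Phi_z^w f,f), \qquad \Phi_z(\zeta) = \pi^{-d} e^{-|\zeta-z|^2}.
\end{equation}

\section{A continuity equation for the spectrogram and a weighted energy estimate}
\label{sec:continuity}

For $c \in G^{m,\sigma}$, $s \in [-1,1]$ and $z \in \rr{2d}$ we define a symbol by
the absolutely convergent integral
\begin{equation}\label{eq:csz}
c_{s,z}(\zeta) = \pi^{-2d} \int_{\rr{2d}} c(\zeta+sy) \,
e^{2i \la y,\J(z-\zeta)\ra - |y|^2} \, \dd y.
\end{equation}
Integration by parts in $y$ shows that $c_{s,z} \in \cS(\rr{2d})$, with smooth
dependence on $(s,z)$ and continuous dependence on $c$. The point of the definition
is that
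\begin{equation}\label{eq:endpoints}
c_{1,z} = c \wpr \Phi_z, \qquad c_{-1,z} = \Phi_z \wpr c, \qquad 1_{s,z} = \Phi_z.
\end{equation}
Indeed we have $\int \Phi_0(y) e^{2i\la y,y'\ra} \dd y = e^{-|y'|^2}$. This gives
the third identity, and inserted in \eqref{eq:product} it gives the first two for
$c \in \cS$. They extend to $G^{m,\sigma}$ by \eqref{eq:truncation}.

Given $f \in \cS(\rr d)$ we write
\begin{equation*}
Q = |Vf|^2, \qquad Q_N = Q * \eabs\cdot^{-N}, \qquad
B_s[c](z) = (c_{s,z}^w f,f).
\end{equation*}
The first lemma says that $B_s[c]$ is close to $cQ$.

\begin{lem}\label{lem:freeze}
If $c \in G^{m,\sigma}$ and $N>2d$ then
\begin{equation*}
|B_s[c] - c\,Q| \leqs C \theta^{m-\kappa} Q_N, \quad |s| \leqs 1,
\end{equation*}
where $C$ is independent of $f$, and uniform for $c$ in bounded subsets of
$G^{m,\sigma}$.
\end{lem}

\begin{proof}
Fix $z$. By \eqref{eq:spectrogram} and \eqref{eq:endpoints} we have
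$B_s[c](z) - c(z)Q(z) = (r^w g,g)$, where $g = \Pi(z)^* f$ and
\begin{equation*}
r(\zeta) = \pi^{-2d} \int \big( c(z+\zeta+sy) - c(z) \big) \,
e^{-|y|^2} e^{-2i\la y,\J\zeta\ra} \, \dd y.
\end{equation*}
All derivatives of $c$ of positive order are $O(\theta^{m-\kappa})$, and
$\theta^{m-\kappa}$ is moderate. Hence the function $y \mapsto c(z+y)-c(z)$ and all
its derivatives are $O(\theta(z)^{m-\kappa} \eabs y^L)$ for one fixed $L$. We
differentiate $r$ under the integral and integrate by parts repeatedly, using
$(1-\frac14\Delta_y) e^{-2i\la y,\J\zeta\ra} = \eabs\zeta^2 e^{-2i\la y,\J\zeta\ra}$.
This shows that $\theta(z)^{\kappa-m} r$ stays in a bounded subset of
$\cS(\rr{2d})$ as $z$ and $s$ vary.

The same is then true of the kernel of $\theta(z)^{\kappa-m} r^w$, and of the
short-time Fourier transform of this kernel. Thus
\begin{equation*}
|(r^w \fy_{y'},\fy_y)| \lesssim \theta(z)^{m-\kappa} \eabs y^{-N} \eabs{y'}^{-N}.
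\end{equation*}
Moyal's identity, used twice, and the Cauchy--Schwarz inequality now give
\begin{equation*}
|(r^w g,g)|
\lesssim \theta(z)^{m-\kappa} \Big( \int \eabs y^{-N} |Vg(y)| \, \dd y \Big)^2
\lesssim \theta(z)^{m-\kappa} \int \eabs y^{-N} |Vg(y)|^2 \, \dd y.
\end{equation*}
The last integral equals $Q_N(z)$ since $|Vg(y)| = |Vf(z+y)|$.
\end{proof}

In the rest of this section $I$ is a compact interval containing $0$, and
\begin{equation}\label{eq:assumption}
a = p + ib, \qquad p = \re a \in G^{1+\sigma,\sigma}, \qquad b = \im a \in G^{0,\sigma}.
\end{equation}
We form $Q$, $Q_N$ and $B_s$ from $f=u(t)$, and apply $B_s$ to vector fields
componentwise.

\begin{prop}\label{prop:continuity}
If $u \in C^1(I,\cS)$ satisfies $\partial_t u + i a^w u = 0$ then
\begin{equation}\label{eq:continuity}
\partial_t Q + \dv J = F, \qquad
J = \frac12 \int_{-1}^1 B_s[H_p] \, \dd s, \qquad F = B_1[b] + B_{-1}[b].
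\end{equation}
\end{prop}

\begin{proof}
From \eqref{eq:spectrogram} and \eqref{eq:endpoints} we get
\begin{equation*}
\partial_t Q(z)
= \big( (i\, \overline a \wpr \Phi_z - i\, \Phi_z \wpr a)^w u,u \big)
= i \big( B_1[p] - B_{-1}[p] \big)(z) + F(z).
\end{equation*}
In \eqref{eq:csz} the variable $z$ occurs only in the exponential, so $\nabla_z$
produces the factor $2i\J^T y$. Since $\J^2 = -\mathrm{id}$,
\begin{equation*}
\la H_p(\zeta+sy), 2i \J^T y \ra
= -2i \la \nabla p(\zeta+sy), y \ra
= -2i \, \partial_s \big( p(\zeta+sy) \big).
\end{equation*}
Therefore $\dv B_s[H_p] = -2i\, \partial_s B_s[p]$. Integration over $s$ gives
$\dv J = -i (B_1[p]-B_{-1}[p])$.
\end{proof}

We will integrate \eqref{eq:continuity} against weights of the following kind.

\begin{defn}\label{def:adapted}
A positive function $\omega = \omega_t(z)$ in $C^1(I \times \rr{2d})$ is
\emph{adapted} to $p$ if, uniformly for $t \in I$, the function $\omega_t$ is
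moderate and
\begin{align}
\theta |\nabla_x \omega_t| + \theta^\sigma |\nabla_\xi \omega_t|
& \lesssim \theta^\kappa \omega_t, \label{eq:slow} \\
| \partial_t \omega_t + \la H_p,\nabla \omega_t \ra | & \lesssim \omega_t.
\label{eq:transport}
\end{align}
\end{defn}

These two conditions are bounds for derivatives of $\log \omega$, so products and
real powers of adapted weights are adapted. By $\theta \in G^{1,\sigma}$ and
\eqref{eq:bracket}, the powers of $\theta$ are adapted to every real
$p \in G^{1+\sigma,\sigma}$, uniformly for $p$ in bounded sets.

\begin{prop}\label{prop:energy}
Let $\omega$ be adapted to $p$. If $u \in C^1(I,\cS)$ satisfies
$\partial_t u + i a^w u = 0$ then
\begin{equation*}
\|u(t)\|_{\omega_t} \leqs e^{C|t|} \|u(0)\|_{\omega_0}, \quad t \in I.
\end{equation*}
The constant $C$ depends only on $d$, $\sigma$, the constants in
Definition~\ref{def:adapted}, and bounds for the seminorms of $p$ and $b$ in
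\eqref{eq:assumption}.
\end{prop}

\begin{proof}
Put $R = J - Q H_p = (R_x,R_\xi)$. The components of $\nabla_\xi p$ belong to
$G^{1,\sigma}$ and those of $\nabla_x p$ to $G^{\sigma,\sigma}$. So
Lemma~\ref{lem:freeze} gives, for every $N>2d$,
\begin{equation}\label{eq:errors}
|R_x| \lesssim \theta^{1-\kappa} Q_N, \qquad
|R_\xi| \lesssim \theta^{\sigma-\kappa} Q_N, \qquad
|F| \lesssim Q + Q_N.
\end{equation}
In particular $J$, $F$ and $\dv J = F - \partial_t Q$ decay rapidly, whereas
$\omega$ and its first derivatives are polynomially bounded. We may therefore
multiply \eqref{eq:continuity} by $\omega_t$ and integrate by parts:
\begin{equation*}
\frac{\dd}{\dd t} \int \omega_t Q \, \dd z
= \int \big( \partial_t \omega_t + \la H_p,\nabla\omega_t \ra \big) Q \, \dd z
+ \int \la R,\nabla \omega_t \ra \, \dd z + \int \omega_t F \, \dd z.
\end{equation*}
By \eqref{eq:slow}, \eqref{eq:transport} and \eqref{eq:errors} the modulus of the
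right-hand side is $\lesssim \int \omega_t (Q+Q_N) \, \dd z$. If $N>L+2d$ with $L$
as in \eqref{eq:moderate}, then $\omega_t * \eabs\cdot^{-N} \lesssim \omega_t$, and
hence $\int \omega_t Q_N \, \dd z \lesssim \int \omega_t Q \, \dd z$. The claim
follows from Gr\"onwall's inequality.
\end{proof}

\section{Homogeneous Hamiltonians and transported weights}\label{sec:flow}

In this section $a_0 \in C^\infty(\rr{2d}\setminus 0)$ is real and satisfies
\eqref{eq:homog}, and $\chi_t$ is the flow of $H_{a_0}$. The first lemma is a
version of \cite[Proposition~6.2]{CRW1} that is global in time.

\begin{lem}\label{lem:flow}
The flow is a smooth map $\ro \times (\rr{2d}\setminus 0) \to \rr{2d}\setminus 0$.
It commutes with every $\Lambda_\lambda$, and
$e^{-C|t|} \rho \leqs \rho \circ \chi_t \leqs e^{C|t|} \rho$ for some $C$.
\end{lem}

\begin{proof}
The functions $\nabla_\xi a_0$ and $\nabla_x a_0$ are homogeneous of degrees $1$
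and $\sigma$. Thus $H_{a_0} \circ \Lambda_\lambda = \Lambda_\lambda H_{a_0}$, so
$\Lambda_\lambda$ maps integral curves to integral curves. The function
$\la H_{a_0},\nabla\rho\ra$ is homogeneous of degree one, so its modulus is at most
$C\rho$. This gives the bounds on $\rho$ along integral curves. They keep each
curve in a compact subset of $\rr{2d}\setminus 0$ for bounded times, so the flow is
complete. It is smooth since $H_{a_0}$ is.
\end{proof}

\begin{lem}\label{lem:weight}
Let $0<\ep \leqs \kappa$, and suppose that $p$ is real with
$p - \psi a_0 \in G^{1+\sigma-\ep,\sigma}$. If $q \geqs 0$ is smooth and homogeneous
of degree $\ep$, then
\begin{equation*}
h_t = 1 + \psi \cdot (q \circ \chi_{-t})
\end{equation*}
is adapted to $p$ on every compact interval $I$.
\end{lem}

\begin{proof}
The function $q \circ \chi_{-t}$ is homogeneous of degree $\ep$ and jointly smooth
in $(t,z)$, so $h_t$ is bounded in $G^{\ep,\sigma}$ for $t \in I$. As $h_t \geqs 1$
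and $\ep \leqs \kappa$, this implies \eqref{eq:slow}. It also implies
$|\nabla h_t| \lesssim 1$, whence
$h_t(z+y) \leqs h_t(z) + C|y| \lesssim h_t(z) \eabs y$.

The function $\partial_t h_t + \la H_{\psi a_0},\nabla h_t\ra$ vanishes for $|z|>1$,
because $q \circ \chi_{-t}$ is transported by $H_{a_0}$. It is continuous, and hence
bounded on $I \times \rr{2d}$. Finally $\la H_{p-\psi a_0},\nabla h_t\ra$ is bounded
by \eqref{eq:bracket}. This proves \eqref{eq:transport}.
\end{proof}

\section{Solutions to the Cauchy problem}\label{sec:solutions}

By a solution to \eqref{eq:cauchy} on an interval containing $0$ we mean a weak$^*$
continuous function $u$ with values in $\cS'(\rr d)$ such that $u(0)=u_0$ and
$\frac{\dd}{\dd t}(u(t),f) = (u(t), i \overline a^{\,w} f)$ for all $f \in \cS$.
This includes the solutions with values in $M_{\sigma,s}$ considered in
\cite{CRW1}.

\begin{thm}\label{thm:solution}
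Suppose that $a$ satisfies \eqref{eq:assumption}, and let $u_0 \in \cS'(\rr d)$.
Then \eqref{eq:cauchy} has a unique solution $\cK_t u_0$ on any interval containing
$0$, and $(\cK_t)_{t \in \ro}$ is a group. If $\omega$ is adapted to $\re a$ on a
compact interval $I \ni 0$ then
\begin{equation}\label{eq:mainestimate}
\| \cK_t u_0 \|_{\omega_t} \lesssim \| u_0 \|_{\omega_0}, \quad t \in I.
\end{equation}
If $u_0 \in M_{\sigma,s}$ then the solution belongs to $C(\ro,M_{\sigma,s})$.
\end{thm}

\begin{proof}
First let $u_0 \in \cS$. Let $A_n$ be the Weyl operator of the truncation $a^{(n)}$
in \eqref{eq:truncation}. It is continuous $L^2 \to \cS$. Therefore
\begin{equation*}
u_n(t) := e^{-itA_n} u_0 = u_0 - i A_n \int_0^t u_n(\tau) \, \dd\tau
\end{equation*}
belongs to $C^1(\ro,\cS)$. The symbols $a^{(n)}$ satisfy \eqref{eq:assumption}
uniformly in $n$. Proposition~\ref{prop:energy} with $\omega = \theta^N$,
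$N \in \no$, shows that $u_n(t)$ is bounded in $\cS$, uniformly in $n$ and locally
uniformly in $t$. The same then holds for $\partial_t u_n = -iA_n u_n$. Bounded
subsets of $\cS$ are relatively compact, so by the Arzel\`a--Ascoli theorem a
subsequence converges in $\cS$, locally uniformly in $t$. Since $a^{(n)} \to a$ in
$G^{2+\sigma,\sigma}$, the limit is a solution in $C^1(\ro,\cS)$. By
Proposition~\ref{prop:energy} it is the only solution in this space, and it depends
continuously on $u_0$. Thus the solution operators form a group of continuous
operators on $\cS$.

The symbol $\overline a$ also satisfies \eqref{eq:assumption}. Call its group
$\cL_t$, and for $u_0 \in \cS'$ define
\begin{equation}\label{eq:dual}
(\cK_t u_0,f) = (u_0, \cL_{-t} f), \quad f \in \cS.
\end{equation}
Then $(\cK_t)$ is a group of weak$^*$ continuous operators. The group law gives
$\partial_t \cL_{-t} f = \cL_{-t} (i \overline a^{\,w} f)$, so $\cK_t u_0$ solves
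\eqref{eq:cauchy}. Conversely let $u$ be any solution, and put
$v(\tau) = \cL_{\tau-t} f$. By the Banach--Steinhaus theorem the functionals
$u(\tau)$ are equicontinuous for $\tau$ between $0$ and $t$, so the product rule
applies and gives
\begin{equation*}
\frac{\dd}{\dd\tau} (u(\tau),v(\tau))
= (u, i\overline a^{\,w} v) + (u, -i \overline a^{\,w} v) = 0.
\end{equation*}
Hence $(u(t),f) = (u_0,\cL_{-t} f)$, which proves uniqueness. In particular
$\cK_t u_0$ is the solution constructed above when $u_0 \in \cS$.

For $u_0 \in \cS$ the estimate \eqref{eq:mainestimate} is therefore
Proposition~\ref{prop:energy}. If $u_0 \in \cS'$ and $\|u_0\|_{\omega_0}<\infty$,
take $f_n \in \cS$ with $\|f_n-u_0\|_{\omega_0} \to 0$. Then
$V\cK_t f_n \to V \cK_t u_0$ pointwise by \eqref{eq:dual} and Moyal's identity, and
\eqref{eq:mainestimate} follows from Fatou's lemma. With $\omega = \theta^{2s}$ we
now obtain $\cK_t f_n \to \cK_t u_0$ in $M_{\sigma,s}$ locally uniformly in $t$,
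which proves the last statement.
\end{proof}

\section{Propagation of the anisotropic Gabor wave front set}\label{sec:propagation}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $\sigma>0$, and let $a_0 \in C^\infty(\rr{2d}\setminus 0)$ be real and satisfy
\eqref{eq:homog}. Suppose that for some $\ep>0$
\begin{equation}\label{eq:hypothesis}
a - \psi a_0 \in G^{1+\sigma-\ep,\sigma}, \qquad \im a \in G^{0,\sigma}.
\end{equation}
Then the Hamilton flow $\chi_t$ of $a_0$ is defined on $\rr{2d}\setminus 0$ for all
$t \in \ro$. For each $u_0 \in \cS'(\rr d)$ the problem \eqref{eq:cauchy} has a
unique solution $\cK_t u_0$, and
\begin{equation*}
\WFgs(\cK_t u_0) = \chi_t \WFgs(u_0), \quad t \in \ro.
\end{equation*}
\end{thm}

\begin{proof}
The symbol $a$ satisfies \eqref{eq:assumption}, so the flow and the solution are
provided by Lemma~\ref{lem:flow} and Theorem~\ref{thm:solution}. We may assume that
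$\ep \leqs \kappa$.

Let $0 \neq z_0 \notin \WFgs(u_0)$, and let $\Gamma \ni z_0$ be an open
$\sigma$-conic set on which $Vu_0$ decays rapidly. Extending a cutoff function on
the unit sphere by homogeneity, we obtain a smooth $q \geqs 0$, homogeneous of
degree $\ep$, that vanishes outside $\Gamma$ and equals $\rho^\ep$ on a smaller open
$\sigma$-conic set $\Gamma' \ni z_0$. Let $h_t$ be the weight in
Lemma~\ref{lem:weight}, and fix $s$ such that $\|u_0\|_{\theta^{-s}}<\infty$. For
every $N \in \no$ the weight
\begin{equation*}
\omega_t = \theta^{-s} h_t^N
\end{equation*}
is adapted to $\re a$ on compact intervals. Moreover $\|u_0\|_{\omega_0}<\infty$,
since $Vu_0$ decays rapidly in $\Gamma$ and $h_0=1$ outside $\Gamma$. For fixed $t$,
the estimates \eqref{eq:mainestimate} and \eqref{eq:pointwise} give
\begin{equation*}
|V \cK_t u_0|^2 \lesssim \theta^s h_t^{-N} \quad \text{on } \rr{2d}.
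\end{equation*}
By Lemma~\ref{lem:flow} the set $\chi_t\Gamma'$ is open and $\sigma$-conic, and on
it we have $h_t = 1 + \psi \cdot (\rho\circ\chi_{-t})^\ep \asymp \theta^\ep$. Thus
$|V\cK_t u_0|^2 \lesssim \theta^{s-N\ep}$ on $\chi_t\Gamma'$ for every $N$, so
$\chi_t(z_0) \notin \WFgs(\cK_t u_0)$.

This proves $\WFgs(\cK_t u_0) \subseteq \chi_t \WFgs(u_0)$. Replacing $(t,u_0)$ by
$(-t,\cK_t u_0)$ gives the reverse inclusion.
\end{proof}

\begin{rem}\label{rem:comparison}
In \cite[Theorem~8.3]{CRW1} it is assumed that $a \sim \sum_{j \geqs 0} a_j$ with
$a_j \in G^{(1+\sigma)(1-2j),\sigma}$ for $j \geqs 1$, where the homogeneous term
$a_0$ is understood to be cut off near the origin. Then
$a - \psi a_0 \in G^{-1-\sigma,\sigma}$, which implies both conditions in
\eqref{eq:hypothesis}. That theorem is thus a special case of
Theorem~\ref{thm:main}.
\end{rem}

\section{Examples}\label{sec:examples}

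\begin{example}
Let $a(x,\xi) = P(\xi) + \la v,x\ra$, where $v \in \rr d$ and $P$ is a real
polynomial of degree $m \geqs 2$ with principal part $P_m$. We have
$\xi^\beta \in G^{\sigma|\beta|,\sigma}$ and $x_j \in G^{1,\sigma}$. If
$\sigma = \frac1{m-1}$ then \eqref{eq:hypothesis} holds with $a_0 = P_m(\xi)$ and
$\ep=\sigma$, so $\WFgs$ moves by
$(x,\xi) \mapsto (x+t\nabla P_m(\xi),\xi)$. If $\sigma<\frac1{m-1}$ then it holds
with $a_0=0$, so $\WFgs$ does not move. This is \cite[Theorem~5.1]{CRW1}, without
the assumptions that $P$ is a sum of polynomials in one variable and that all
entries of $v$ are nonzero.
\end{example}

\begin{example}
Let $k,m$ be positive integers, $\sigma = \frac km$, $\nu \in \ro$ and
$a = \psi \cdot (|x|^{2k}+|\xi|^{2m})^\nu \in G^{2k\nu,\sigma}$. For
$\nu = \frac12(\frac1k+\frac1m)$ the order is $1+\sigma$, and the singularities
follow the Hamilton flow of $(|x|^{2k}+|\xi|^{2m})^\nu$. For smaller $\nu$ we can
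take $a_0=0$, and they are stationary. Both cases of \cite[Theorem~1.4]{CRW2} are
thus instances of Theorem~\ref{thm:main}.
\end{example}

\end{document}
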